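\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center} {\bf {\LARGE A Short Proof of the Girth Alternative\\[2mm] for Subgroups of $PL_o(I)$}} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center} {\small ABSTRACT: We give a short, self-contained proof of Akhmedov's theorem that every finitely generated non-solvable subgroup of $PL_o(I)$ has infinite girth. One induction on the length of words replaces the theory of towers and the iterated wreath products. For a group with $d$ generators, generating sets of size $d+1$ suffice.} \end{center}

\vspace{1cm}

\section{Introduction}

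The girth of a group, an invariant due to Schleimer [S], measures how long the first relation can be postponed by a good choice of generators.

\begin{defn} If $S$ is a finite generating set of a group $\Gamma$, then $girth(\Gamma,S)$ is the length of a shortest non-empty reduced word in $S^{\pm 1}$ that represents the identity, or $\infty$ if there is none. The supremum of these numbers over all such $S$ is $girth(\Gamma)$.
\end{defn}

A class of groups satisfies the {\em Girth Alternative} if each of its finitely generated members is virtually solvable or of infinite girth. Examples include word hyperbolic, one-relator and linear groups [Ak2], convergence groups [Y], [N], and subgroups of mapping class groups [N]. See [ABGM] for recent work.

\medskip

Let $PL_o(I)$ be the group of increasing piecewise linear homeomorphisms of $I=[0,1]$ with finitely many breakpoints. It has no non-abelian free subgroups [BS], so the usual ping-pong constructions are not available. Akhmedov [Ak3] showed that its subgroups nevertheless satisfy the alternative. We give a simpler proof of his theorem, in the following form.

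\begin{thm}\label{main} Let $\Gamma\leq PL_o(I)$ be finitely generated and not solvable. Then $girth(\Gamma)=\infty$. More precisely, if $\Gamma$ is generated by $d$ elements, then for every $m\geq 2$ it has a generating set $S$ with $|S|=d+1$ and $girth(\Gamma,S)>m$.
\end{thm}

The first assertion is Theorem 1.2 of [Ak3], where the generating sets have $2d$ elements. Our argument also gives the following, with no assumption of finite generation.

\begin{cor}\label{law} A subgroup of $PL_o(I)$ that satisfies a law of length $n$ is solvable of derived length at most $n$.
\end{cor}

\begin{rem} Without the bound, Corollary \ref{law} is stated in [Ak3]. Since virtually solvable groups satisfy laws, it contains Bleak's result [Bl2] that virtually solvable subgroups of $PL_o(I)$ are solvable. Theorem \ref{main} applies to Thompson's group $F$, whose girth was found to be infinite in [Br] and [AST].
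\end{rem}

The proof in [Ak3] is the only earlier one known to us. It rests on Bleak's classification of the solvable subgroups of $PL_o(I)$ [Bl1]. A case analysis involving transition chains and balanced subgroups produces exemplary towers of every height. These towers are then compared with iterated wreath products of $\mathbb{Z}$, which are shown separately to contain elements without short relations. We replace all of this by Proposition \ref{words}, whose proof is a single induction: deleting one letter from a family of words costs one step in the derived series. No outside result is used in our proofs.

\medskip

Several of the ingredients are borrowed. Lemma \ref{basic} collects standard observations going back to Brin and Squier [BS]. The rewriting in Proposition \ref{words} is the one Magnus used for the Freiheitssatz [M]. For related arguments in wreath products, see [Ak1], [Ak3] and [BE]. In Section 3 we keep Akhmedov's idea [Ak3] of pushing supports towards a fixed point, separating the slopes of the generators there, and multiplying conjugates with disjoint supports. Padding generators with large powers, as in (\ref{pad}) below, is also a standard device. Our use of it is closest to the treatment of groups without mixed identities in [ABGM, Section 2.1]; see also [HO] and [N].

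\bigskip

\section{Orbitals and the Derived Series}

Maps are composed from right to left. We write $H'$ for the commutator subgroup of $H$, and $H^{(0)}=H$, $H^{(n+1)}=(H^{(n)})'$ for the derived series.

\medskip

Let $H\leq PL_o(I)$. An {\em orbital} of $H$ is a component $A=(a,b)$ of the open set of points moved by some element of $H$. The group $H$ fixes $a$ and $b$, and so preserves $A$. We say that a compact interval $J\subset A$ {\em carries} $h\in H$ if $h$ fixes every point of $A\setminus J$. In that case $h(J)=J$. Nothing is required of $h$ outside $A$.

\begin{lem}\label{basic} Let $A=(a,b)$ be an orbital of $H\leq PL_o(I)$.

\smallskip

a) Given $p\in A$ and finitely many elements of $H'$, some compact interval $J$ with $p\in J\subset A$ carries all of them.

\smallskip

b) Given a compact interval $J\subset A$ and $c\in A$, some element of $H$ maps $J$ into $(a,c)$.

\smallskip

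c) Suppose that $J\subset A$ carries $h_1,\dots,h_r\in H$, and that $g_1,\dots,g_r\in H$ map $J$ to pairwise disjoint intervals. Then there is $y\in H$ such that $yg_i=g_ih_i$ on $J$ for every $i$.
\end{lem}

{\bf Proof.} a) The right derivative at $a$ is a homomorphism from $H$ to an abelian group. An element of $H'$ therefore has slope 1 there, and is the identity on a right neighborhood of $a$. Likewise it is the identity on a left neighborhood of $b$.

\smallskip

b) The infimum of the $H$-orbit of $\max J$ is fixed by $H$ and lies in $[a,b)$, so it equals $a$.

\smallskip

c) Take $y=\prod_i g_ih_ig_i^{-1}$. The $i$-th factor is carried by $g_i(J)$, so it is the only factor that acts on $g_i(J)$. $\square$

\bigskip

\begin{prop}\label{words} Let $W$ be a finite set of non-empty reduced words, in any alphabet, whose lengths add up to at most $n$. Let $H\leq PL_o(I)$, and let $p$ be a point moved by some element of $H^{(n)}$. Then the letters can be given values in $H$ so that every word of $W$ moves $p$.
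\end{prop}

{\bf Proof.} We use induction on $n$. There is nothing to prove if $W$ is empty, and this covers $n=0$. Otherwise pick a letter $x$ that occurs in some word of $W$. For each other letter $y$ and each $k\in\mathbb{Z}$, put $y_k=x^{-k}yx^k$. Moving all occurrences of $x$ to the left, we write each $w\in W$ as
$$w=x^{e}\,\overline{w}.$$
Here $e=e(w)$ is the exponent sum of $x$ in $w$. The word $\overline{w}$ is obtained from $w$ by giving each letter other than $x^{\pm1}$, as a subscript, the exponent sum of $x$ to its right, and then deleting all the letters $x^{\pm1}$. For example, $x^{-1}y^{-1}xy=y_1^{-1}y_0$.

\medskip

Regard the $y_k$ as new letters. Then $\overline{w}$ is reduced, because adjacent letters of $\overline{w}$ with equal subscripts were already adjacent in $w$. It is empty only when $w$ is a power of $x$, and then $e\neq 0$. At least one letter has been deleted, so the lengths of the words $\overline{w}$ add up to at most $n-1$. Since $H^{(n)}=(H')^{(n-1)}$, the induction hypothesis gives values $h_{y,k}\in H'$ to the finitely many letters $y_k$ that occur, such that every non-empty $\overline{w}$ moves $p$.

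\medskip

Let $A$ be the orbital of $H$ containing $p$. By Lemma \ref{basic}a), some compact interval $J$ with $p\in J\subset A$ carries all the $h_{y,k}$. By Lemma \ref{basic}b), some $t\in H$ moves $J$ entirely to the left of itself. The intervals $t^k(J)$, $k\in\mathbb{Z}$, are then pairwise disjoint. Give $x$ the value $t$. By Lemma \ref{basic}c), we can give each other letter $y$ a value in $H$ such that $t^{-k}yt^k=h_{y,k}$ on $J$ whenever $y_k$ occurs.

\medskip

With these values $w(p)=t^e(q)$, where $q\in J$ is the image of $p$ under $\overline{w}$ evaluated at the $h_{y,k}$. If $e\neq0$, then $t^e(q)\notin J$. If $e=0$, then $\overline{w}$ is non-empty, so $q\neq p$. In both cases $w(p)\neq p$. $\square$

\bigskip

Taking $W$ to consist of a single law proves Corollary \ref{law}.

\bigskip

\section{Proof of Theorem \ref{main}}

Let $s_1,\dots,s_d$ generate $\Gamma$, and fix $m\geq2$. Note that $d\geq2$, since $\Gamma$ is not solvable. We will choose new generators $t_1,\dots,t_d$ of $\Gamma$ and one more element $y\in\Gamma$, and put
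\begin{equation}\label{pad}
z_i=y^{im}\,t_i\,y^{im},\qquad 1\leq i\leq d.
\end{equation}
Then $y,z_1,\dots,z_d$ generate $\Gamma$. It suffices to arrange that they satisfy no relation of length at most $m$; as $m\geq2$, they will then also be distinct.

\bigskip

{\em Step 1: the words.} Consider a non-empty reduced word of length at most $m$ in the letters $y,z_1,\dots,z_d$,
$$w=y^{n_k}z_{i_k}^{\epsilon_k}\cdots y^{n_1}z_{i_1}^{\epsilon_1}y^{n_0},\qquad 0\leq k\leq m,\quad \epsilon_j=\pm1,\quad n_j\in\mathbb{Z}.$$
Put $\mu_j=\epsilon_ji_j$ for $1\leq j\leq k$, and $\mu_0=\mu_{k+1}=0$. The substitution (\ref{pad}) turns $w$ into
\begin{equation}\label{expand}
y^{c_k}t_{i_k}^{\epsilon_k}\cdots y^{c_1}t_{i_1}^{\epsilon_1}y^{c_0},\qquad c_j=n_j+m(\mu_j+\mu_{j+1}).
\end{equation}
No $c_j$ is zero. This is clear if $k=0$. If $k\geq1$, then $|n_j|<m$, so $c_j=0$ would force $n_j=0$ and $\mu_j=-\mu_{j+1}$. This is impossible for $j=0$ or $j=k$, and for other $j$ it would be a cancellation in $w$.

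\medskip

Let $e_1,\dots,e_d$ be the standard basis of $\mathbb{Z}^d$, and let $V=\{-m,\dots,m\}^d$. The word $w$ defines a path in $V$ by $v_0=0$ and $v_j=v_{j-1}+\epsilon_je_{i_j}$. Take a letter $x_v$ for each $v\in V$. Since $v_j\neq v_{j-1}$ and $c_j\neq0$, the word
$$x_{v_k}^{c_k}\cdots x_{v_1}^{c_1}x_{v_0}^{c_0}$$
is non-empty and reduced. There are finitely many $w$, and no term of the derived series of $\Gamma'$ is trivial. So Proposition \ref{words}, applied to $\Gamma'$, gives a point $p$ and elements $h_v\in\Gamma'$, $v\in V$, such that
\begin{equation}\label{moves}
h_{v_k}^{c_k}\cdots h_{v_1}^{c_1}h_{v_0}^{c_0}(p)\neq p\qquad\text{for every such } w.
\end{equation}

Let $A=(a,b)$ be the orbital of $\Gamma$ containing $p$. By Lemma \ref{basic}a), some compact interval $J$ with $p\in J\subset A$ carries all the $h_v$. For any $g\in\Gamma$ we may replace $p$, $J$, $h_v$ by $g(p)$, $g(J)$, $gh_vg^{-1}$ without losing these properties. We call this {\em moving $J$ by $g$}.

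\bigskip

{\em Step 2: the generators.} From now on we use the coordinate $\log(\xi-a)$ for points $\xi\in A$. Then $A$ is a half-line, and each $g\in\Gamma$ agrees near $-\infty$ with the translation by a number $\tau(g)$. The map $\tau:\Gamma\to\mathbb{R}$ is a homomorphism. The numbers $\tau(s_i)$ are not all zero, because $\Gamma$ has no fixed point in $A$. After renumbering and inverting generators, we may assume that $\tau(s_d)<0$.

\medskip

By Lemma \ref{basic}b), we can move $J$ into a half-line on which $s_d$ is a translation. Let $L$ be the length of $J$ after this move. Moving $J$ further by positive powers of $s_d$ takes it as far to the left as we like and does not change $L$.

\medskip

Put
$$t_1=s_1s_d^{N_1},\qquad t_i=s_it_1^{N_i}\quad(2\leq i\leq d),$$
where the integers $N_1,\dots,N_d$ are chosen in turn so large that
$$|\tau(t_i)|>L+2m\sum_{j<i}|\tau(t_j)|,\qquad 1\leq i\leq d.$$
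The $t_i$ generate $\Gamma$, since from them we recover first $s_2,\dots,s_d$ and then $s_1$. For $u=(u^1,\dots,u^d)\in V$, let $g_u=t_1^{u^1}\cdots t_d^{u^d}$. If $u,v\in V$ are distinct and $i$ is the last coordinate in which they differ, then
$$|\tau(g_u)-\tau(g_v)|\geq|\tau(t_i)|-2m\sum_{j<i}|\tau(t_j)|>L.$$

Now move $J$ by a power of $s_d$ so far to the left that each of the finitely many maps $g=g_v$ and $g=t_i^{\pm1}g_v$ agrees on $J$ with the translation by $\tau(g)$. Then

\medskip

(i) the intervals $g_v(J)$, $v\in V$, are pairwise disjoint;

\medskip

(ii) $t_i^{\epsilon}g_v=g_{v+\epsilon e_i}$ on $J$, whenever $\epsilon=\pm1$ and $v,\,v+\epsilon e_i\in V$.

\medskip

\noindent By (i) and Lemma \ref{basic}c), there is $y\in\Gamma$ with $yg_v=g_vh_v$ on $J$ for all $v\in V$. Since $h_v(J)=J$, it follows that

\medskip

(iii) $y^cg_v=g_vh_v^c$ on $J$, for all $v\in V$ and $c\in\mathbb{Z}$.

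\bigskip

{\em Step 3: there is no short relation.} Let $w$ be as in Step 1. Apply (\ref{expand}) to the point $p=g_0(p)$, using (iii) and (ii) alternately. We get
$$w(p)=g_{v_k}(q),\qquad\text{where } q=h_{v_k}^{c_k}\cdots h_{v_1}^{c_1}h_{v_0}^{c_0}(p)\in J.$$
If $v_k\neq0$, then $w(p)\notin J$ by (i). If $v_k=0$, then $w(p)=q\neq p$ by (\ref{moves}). In both cases $w\neq1$ in $\Gamma$. Thus $girth(\Gamma,\{y,z_1,\dots,z_d\})>m$. $\square$

\bigskip

Both proofs follow the same plan. Some of the letters are made to move an interval $J$ among disjoint copies of itself, and the other letters can then be prescribed independently on each copy. A word either sends $J$ to a different copy, or acts on $J$ as a new non-trivial word in the prescribed elements. In Proposition \ref{words} the copies are indexed by $\mathbb{Z}$, and passing to the new words lowers the total length, which drives the induction. In Theorem \ref{main} the copies are indexed by a cube in $\mathbb{Z}^d$, so that the elements moving $J$ can be taken to generate the whole group.

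\vspace{1.5cm}

{\bf R e f e r e n c e s}

\bigskip

[ABGM] Amrutam, T., Banerjee, A., Gulbrandsen, D. L., Mishra, P. \ {\em Boundary dynamics, cubical actions, and infinite girth.} \ arXiv:2608.31124.

\medskip

[Ak1] Akhmedov, A. \ {\em On the girth of finitely generated groups.} \ J. Algebra {\bf 268} (2003), 198--208.

\medskip

[Ak2] Akhmedov, A. \ {\em The girth of groups satisfying Tits Alternative.} \ J. Algebra {\bf 287} (2005), 275--282.

\medskip

[Ak3] Akhmedov, A. \ {\em Girth Alternative for subgroups of $PL_o(I)$.} \ Glasgow Math. J. {\bf 67} (2025), 1--10. Our references are to the version arXiv:1105.4908.

\medskip

[AST] Akhmedov, A., Stein, M., Taback, J. \ {\em Free limits of Thompson's group $F$.} \ Geom. Dedicata {\bf 155} (2011), 163--176.

\medskip

[BE] Bartholdi, L., Erschler, A. \ {\em Ordering the space of finitely generated groups.} \ Ann. Inst. Fourier {\bf 65} (2015), 2091--2144.

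\medskip

[Bl1] Bleak, C. \ {\em A geometric classification of some solvable groups of homeomorphisms.} \ J. London Math. Soc. (2) {\bf 78} (2008), 352--372.

\medskip

[Bl2] Bleak, C. \ {\em A minimal non-solvable group of homeomorphisms.} \ Groups Geom. Dyn. {\bf 3} (2009), 1--37.

\medskip

[Br] Brin, M. \ {\em The free group of rank 2 is a limit of Thompson's group $F$.} \ Groups Geom. Dyn. {\bf 4} (2010), 433--454.

\medskip

[BS] Brin, M., Squier, C. \ {\em Groups of piecewise linear homeomorphisms of the real line.} \ Invent. Math. {\bf 79} (1985), 485--498.

\medskip

[HO] Hull, M., Osin, D. \ {\em Transitivity degrees of countable groups and acylindrical hyperbolicity.} \ Israel J. Math. {\bf 216} (2016), 307--353.

\medskip

[M] Magnus, W. \ {\em \"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz).} \ J. Reine Angew. Math. {\bf 163} (1930), 141--165.

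\medskip

[N] Nakamura, K. \ {\em The girth alternative for mapping class groups.} \ Groups Geom. Dyn. {\bf 8} (2014), 225--244.

\medskip

[S] Schleimer, S. \ {\em On the girth of groups.} \ Preprint.

\medskip

[Y] Yamagata, S. \ {\em The girth of convergence groups and mapping class groups.} \ Osaka J. Math. {\bf 48} (2011), 233--249.

\end{document}
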